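\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Gel'fand's problem with incomplete data]{Gel'fand's inverse spectral problem with incomplete data on closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Riemannian manifold is determined by a small part of its spectral data on an arbitrary open set. It suffices to know the normalized eigenfunctions in a sequence of frequency windows $[\Lambda,(1+\varepsilon)\Lambda]$, however sparse, and a proportion $o(1)$ of them may be missing in each window. On windows $[0,\Lambda]$, the normalization may in addition be wrong by factors $e^{o(\Lambda)}$, and both error bounds are then optimal. No geometric assumption is made. As applications, we recover both the manifold and the potential from such data for a fractional Schr\"odinger operator, and we recover the manifold from one passive measurement, within a class of typical unknown states. The proofs obtain the volumes of domains of influence by counting states, and use a quantitative form of Beurling's gap theorem.
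\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed manifold, by which we mean a smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$. Measurements are made on a nonempty open set $O\subset M$, where the metric is known. Nothing is known about the rest of the manifold. If $-\Delta_g\phi=\lambda^2\phi$ with $\lambda\ge0$, we call $\lambda$ the \emph{frequency} of the eigenfunction $\phi$.

Gel'fand's inverse spectral problem asks for $(M,g)$, given all the frequencies and the restrictions to $O$ of an orthonormal basis of eigenfunctions. It is solved by the boundary control method, which needs the data in full. The data that actually arise are often poorer. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU1} were led by the Calder\'on problem for $(-\Delta_g)^\alpha+V$ to a version in which the normalization of the eigenfunctions is lost. In a passive measurement one loses, in addition, every eigenfunction that is not excited. This raises the following question.

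\begin{itemize}
\item[{\bf(IP)}] How many of the eigenfunctions, and how much of their normalization, are needed to determine $(M,g)$?
\end{itemize}

To our knowledge, the existing results that recover a general manifold allow only finitely many eigenfunctions to be missing. We show that entire ranges of frequencies can be discarded, together with a set of density zero in the remaining ranges.

Throughout, $(M_1,g_1)$ and $(M_2,g_2)$ are closed manifolds with a common nonempty open set $O$, and $g_1|_O=g_2|_O$. For a bounded interval $I$, let $N_j(I)$ be the number of frequencies of $M_j$ in $I$, counted with multiplicity.

\begin{definition}\label{def_matched}
A \emph{matched family} in $I$ consists of eigenfunctions $\phi^{(j)}_1,\dots,\phi^{(j)}_p$, orthonormal in $L^2(M_j)$ for $j=1,2$, such that $\phi_k^{(1)}$ and $\phi_k^{(2)}$ have the same frequency $\lambda_k\in I$ and
\[
\phi_k^{(1)}=c_k\,\phi_k^{(2)}\quad\text{on }O,\qquad c_k\in\C\setminus\{0\}.
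\]
Its \emph{defect} is $\max_jN_j(I)-p$, and its \emph{distortion} is $\max_k\big|\log|c_k|\big|$.
\end{definition}

The full Gel'fand data correspond to defect and distortion zero in every interval. Our first result concerns normalized eigenfunctions.

\begin{theorem}\label{t1}
Fix $\varepsilon\in(0,1]$. Suppose that for every $\delta>0$ there are arbitrarily large $\Lambda$ such that $[\Lambda,(1+\varepsilon)\Lambda]$ carries a matched family with distortion zero and defect at most $\delta\Lambda^n$. Then
\begin{equation}\label{concl}
\text{there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ with $\Phi|_O=\mathrm{Id}$.}
\end{equation}
\end{theorem}

Each window contains a number of frequencies comparable to $\Lambda^n$. The windows may be as far apart as we like, so the eigenfunctions used may have lower density zero and arbitrarily small upper density. In contrapositive form, if \eqref{concl} fails, then a fixed positive proportion of the eigenfunctions fails to match in \emph{every} sufficiently high window.

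With longer windows, very little of the normalization is needed.

\begin{theorem}\label{t2}
Suppose that for every $\delta>0$ there are arbitrarily large $\Lambda$ such that $[0,\Lambda]$ carries a matched family with distortion at most $\delta\Lambda$ and defect at most $\delta\Lambda^n$. Then \eqref{concl} holds.
\end{theorem}

\begin{remark}
Both bounds in Theorem~\ref{t2} are optimal, see Appendix~\ref{app}. The conclusion fails for defect zero and distortion $O(\Lambda)$. For each fixed $\delta>0$, it also fails for defect $\delta\Lambda^n$ and bounded distortion. In Theorem~\ref{t1}, matching half of the eigenfunctions is not enough. We do not know whether a fixed proportion larger than one half suffices there.
\end{remark}

In \cite[Theorem 1.11]{FKU1}, eigenfunctions with no normalization at all are shown to determine the manifold if no geodesic is trapped outside $O$ and $O$ contains a point together with its antipodal set. Theorem~\ref{t2} removes the second assumption and weakens the first.

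\begin{corollary}\label{cor1}
Suppose that $M_1$ and $M_2$ have the same frequencies, and that for each frequency the two eigenspaces have the same restrictions to $O$. If almost every geodesic of each manifold meets $O$, then \eqref{concl} holds.
\end{corollary}

Next let $\alpha\in(0,1)$ and $H_j=(-\Delta_{g_j})^\alpha+V_j$, with $V_j\in C^\infty(M_j;\R)$. We assign the frequency $\max(E,0)^{1/(2\alpha)}$ to an eigenvalue $E$ of $H_j$. Definition~\ref{def_matched} then applies to $H_1,H_2$, where matched eigenfunctions are required to have the same eigenvalue.

\begin{theorem}\label{t3}
Let $V_1|_O=V_2|_O$, and suppose that the eigenfunctions of $H_1$ and $H_2$ satisfy the hypothesis of Theorem~\ref{t2}. Then \eqref{concl} holds, and $V_1=V_2\circ\Phi$.
\end{theorem}

Our last result concerns a single state that the observer neither chooses nor knows. Let $\pi_\lambda$ be the projection onto the eigenspace of $-\Delta_g$ of frequency $\lambda$. Call $u\in C^\infty(M)$ \emph{spectrally rich} if, for each $\delta>0$, the number of distinct frequencies $\lambda\le\Lambda$ with $\|\pi_\lambda u\|_{L^2}\ge e^{-\delta\Lambda}$ is $(1-o(1))N([0,\Lambda])$ as $\Lambda\to\infty$.

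\begin{corollary}\label{cor2}
Let $u_j\in C^\infty(M_j)$, $j=1,2$, be spectrally rich. Suppose that one of the following holds on $O$:
\begin{itemize}
\item[(i)] $u_1=u_2$ and $(-\Delta_{g_1})^\alpha u_1=(-\Delta_{g_2})^\alpha u_2$, for some $\alpha\in(0,1)$;
\item[(ii)] $e^{t\Delta_{g_1}}u_1=e^{t\Delta_{g_2}}u_2$ for $t$ in some open interval;
\item[(iii)] $\cos(t\sqrt{-\Delta_{g_1}})u_1=\cos(t\sqrt{-\Delta_{g_2}})u_2$ for all $t\ge0$.
\end{itemize}
Then \eqref{concl} holds and $u_1=u_2\circ\Phi$. If (i) holds and $H_ju_j=0$ on $M_j\setminus\overline O$, then also $V_1=V_2\circ\Phi$ on $M_1\setminus\overline O$.
\end{corollary}

\begin{remark}
Richness is typical. A generic metric has simple spectrum \cite{Uh}. For such a metric, let $u=u_0+\sum a_kX_k\phi_k$, where $u_0$ is any smooth function, the $X_k$ are independent standard Gaussians, and $a_k=e^{-o(\lambda_k)}$ is rapidly decreasing. By the Borel--Cantelli lemma, almost surely $|(u,\phi_k)|\ge a_k/k^2$ for all large $k$, so $u$ is rich. Some hypothesis on both states is necessary, since a state can be lifted to a finite cover.
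\end{remark}

We now describe the two ingredients of the proofs.

\subsection{Volumes of domains of influence by counting}
The boundary control method computes inner products of waves exactly, and this is impossible once infinitely many eigenfunctions are missing. We compute dimensions instead. Sources in $O$ can generate about $\vol(U)\lambda^n$ independent waves of frequency at most $\lambda$ inside a domain of influence $U$, up to the Weyl constant. We take $\lambda=\theta\Lambda$ with $\theta$ small and fixed. The missing eigenfunctions are removed by $o(\Lambda^n)$ linear conditions on the source, which do not affect the count. The same sources then generate as many waves of almost the same frequency on the other manifold, and Weyl's law compares the volumes. It is essential here that the cost of control is exponential in the \emph{first} power of the frequency, as proved by Laurent and L\'eautaud \cite{LL}.

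\subsection{A quantitative gap theorem}
In Theorem~\ref{t1} nothing is known at the frequency $\lambda$, which lies far below the window. Suppose that the wave kernels on $O$ are known to agree up to time $T$. The difference of the spectral measures then has a Fourier transform vanishing on $(-T,T)$, and for most sources the measure itself vanishes on the window. We show that this forces its low frequency part to be exponentially small up to the later time $(1+c_0)T$. Counting converts this approximate information into an exact isometry between larger neighborhoods of $O$. The wave kernels therefore agree exactly for a longer time, and the argument can be repeated.

\subsection{Previous literature}
Gel'fand's problem was solved by Belishev \cite{Be} and Belishev--Kurylev \cite{BK}, using the unique continuation theorem of Tataru \cite{Ta}. For interior data on closed manifolds see \cite{KKL,HLOS}. Isozaki \cite{Is} showed that finitely many eigenfunctions can be omitted when recovering a Euclidean potential, and Katchalov--Kurylev \cite{KK} showed this for manifolds with boundary. Feizmohammadi and Krupchyk \cite{FK} recover a potential from partial, non-normalized spectral data on a closed manifold, with applications to passive imaging. Their problem is complementary to ours, since we do not recover the potential of a local operator $-\Delta_g+V$.

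Unknown normalizations also arise for wave data with disjoint sources and receivers. Lassas and Oksanen \cite{LO} solved that problem under a uniform spectral lower bound. The closest result to Theorem~\ref{t2} is due to Ylinen \cite{Yl}. He proves uniqueness among manifolds on which every normalized eigenfunction has size at least $c\exp(-C\lambda^\gamma)$ on the receiver set, with $\gamma<1$, and he gives non-isometric counterexamples for $\gamma=1$. Theorem~\ref{t2} covers the whole range $e^{o(\lambda)}$, and requires information on only a set of eigenfunctions of upper density one.

The fractional Calder\'on problem on closed manifolds was solved in \cite{FGKU} without a potential. With a potential it was solved in \cite{FKU1} under geometric assumptions, and in \cite{FKU2} in general. These works use the full Cauchy data set, whereas Corollary~\ref{cor2} uses one element of it. Recovery from one specially designed source is studied in \cite{HLYZ}.

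Several of our ideas have earlier sources. The use of volumes of domains of influence is due to Oksanen \cite{Ok}. The passage from distance functions to the metric is standard, see \cite{HLOS}. The dimension count is in the spirit of Landau \cite{La}. Lemma~\ref{lem_gap} follows the proof of Beurling's gap theorem \cite[Chapter VII]{Ko}. Complex analysis has long been used to trade spectral data for local information in dimension one \cite{GS}.

\subsection{Organization of the paper}
Section~\ref{sec_pre} fixes notation and records the unique continuation estimate. Section~\ref{sec_vol} develops the counting argument, and Section~\ref{sec_gap} proves the gap lemma. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{sec_Gelfand}. Theorem~\ref{t3} and the corollaries are proved in Section~\ref{sec_proofs}. Appendix~\ref{app} describes obstructions to uniqueness.

\section{Preliminaries}\label{sec_pre}

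On a closed manifold we write $L=-\Delta_g$, $\Pi_\lambda=\sum_{\rho\le\lambda}\pi_\rho$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\|u\|_{H^s}=\|(1+\sqrt L)^su\|$. We use three standard facts. A nonzero eigenfunction does not vanish on any nonempty open set. The operator $\cos(t\sqrt L)$ enlarges supports by at most $|t|$. Finally, for an open set $U\subset M$ let $N_U(\lambda)$ be the largest dimension of a subspace of $H^1_0(U)$ on which $\|\nabla v\|\le\lambda\|v\|$. Then Weyl's law
\begin{equation}\label{weyl}
N_U(\lambda)=(\omega_n\vol(U)+o(1))\lambda^n,\qquad\lambda\to\infty,
\end{equation}
holds with a dimensional constant $\omega_n>0$. No regularity of $\p U$ is needed, by domain monotonicity of the heat kernel and Karamata's theorem.

We need the semiglobal theorem of \cite[Section 1.2]{LL} in the following special case. Take coordinates $(t,y,s)$ on an open set $\Omega\subset\R\times M$, where $(y,s)$ are coordinates on $M$. Let $G(t,y)$ be smooth, positive in a bounded smooth domain $D$ and zero on $\p D$. Suppose that the hypersurfaces $\Sigma_e=\{s=eG(t,y),\ (t,y)\in\overline D\}$ lie in $\Omega$ and are noncharacteristic for $\p_t^2+L$, for all $e$ in a neighborhood of $[0,1]$. Then for every neighborhood $\omega\subset\Omega$ of $\Sigma_0$ there are a neighborhood $\mathcal U$ of $\bigcup_{0\le e\le1}\Sigma_e$ and constants $C,\kappa$ such that
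\begin{equation}\label{LL}
\|w\|_{L^2(\mathcal U)}\le Ce^{\kappa\mu}\|w\|_{H^1(\omega)}+C\mu^{-1}\|w\|_{H^1(\Omega)}
\end{equation}
for all large $\mu$ and all smooth solutions of $(\p_t^2+L)w=0$.

Put
\[
q_\mu(\rho)=\frac{1+\rho}{\mu}+\frac{(1+\rho)^2}{\mu^2}.
\]

\begin{proposition}\label{prop_uc}
Let $K\subset B(z,r)$ be compact, let $\eta>0$ be smaller than the injectivity radius, and let $\Gamma=(-r,r)\times B(z,\eta)$. There are $C,\kappa$ such that for all large $\mu$ and all $v\in H^2(M)$, the wave $w=\cos(t\sqrt L)v$ satisfies
\[
\|v\|_{L^2(K)}\le Ce^{\kappa\mu}\|w\|_{L^2(\Gamma)}+C\|q_\mu(\sqrt L)v\|.
\]
\end{proposition}

\begin{proof}
We may take $v$ smooth. Let $x\in K$. We first show that \eqref{LL} holds for some neighborhood $\mathcal U$ of $(0,x)$, with $\Gamma$ in place of $\omega$. This is trivial if $x=z$. Otherwise we argue as in \cite{LL}. Let $\ell=d(z,x)<r'<r$, and let $(y,s)$ be Fermi coordinates along a minimizing geodesic from $z$ to $x$, with $s$ the arclength. Choose an even smooth function $\psi$, positive on $(-1,1)$, with $\psi(0)=1$, $\psi(1)=0$ and $\sup|\psi'|<r'/\ell$. Set
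\[
G(t,y)=\ell\,\psi\big(\sqrt{(t/r')^2+|y|^2/b^2}\,\big),\qquad D=\{(t/r')^2+|y|^2/b^2<1\}.
\]
Then $|\p_tG|$ is bounded by a constant less than $1$, independent of $b$. The spatial differential of $eG-s$ has length at least $1/|\p_s|_g=1-O(b)$. So for small $b$ the surfaces $\Sigma_e$ are noncharacteristic, $\Sigma_0\subset\Gamma$, and $(0,x)\in\Sigma_1$.

Let $(-\tau,\tau)\times U\subset\mathcal U$ with $U$ a neighborhood of $x$, and let $\chi\in C_0^\infty(U)$ equal $1$ near $x$. We have $(\p_t^2+L)(\chi w)=[L,\chi]w$ and $\|[L,\chi]w(t)\|_{H^{-1}}\le C\|w(t)\|_{L^2(U)}$. Duhamel's formula gives
\[
\|\chi w(t)-\cos(t\sqrt L)(\chi v)\|\le C\|w\|_{L^2(\mathcal U)},\qquad|t|<\tau.
\]
Since $\inf_\rho\int_{-\tau}^\tau\cos^2(t\rho)\,dt>0$, it follows that $\|\chi v\|\le C\|w\|_{L^2(\mathcal U)}$. Covering $K$ by finitely many such neighborhoods, we obtain
\[
\|v\|_{L^2(K)}\le Ce^{\kappa\mu}\|w\|_{H^1(\Gamma)}+C\mu^{-1}\|v\|_{H^1}.
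\]
By interpolation, $\|w\|_{H^1(\Gamma)}\le C\|w\|_{L^2(\Gamma)}^{1/2}\|v\|_{H^2}^{1/2}$. Hence the first term on the right is at most $C\mu^2e^{2\kappa\mu}\|w\|_{L^2(\Gamma)}+C\mu^{-2}\|v\|_{H^2}$. Enlarging $\kappa$ finishes the proof.
\end{proof}

We also need a low-pass filter that nearly preserves supports. Write $\sinc x=\sin(x)/x$. For $\eta>0$ and large $\Lambda$, define
\[
S(k)=\sinc^m(\eta k/m),\qquad m=\lfloor\eta\Lambda/6\rfloor.
\]
This is the Fourier transform of an even probability density supported in $[-\eta,\eta]$. Thus $S(\sqrt L)$ enlarges supports by at most $\eta$. We have
\begin{equation}\label{S1}
|S(k)|\le e^{\eta|\im k|}\min\Big\{1,\frac{\Lambda}{6|k|}\Big\}^m,\qquad k\in\C.
\end{equation}
Let $0<\theta\le1/20$, $0<\beta<1$ and $\lambda=\theta\Lambda$. For large $\Lambda$,
\begin{equation}\label{S2}
\min_{[0,\lambda]}S=S(\lambda)\ge e^{-C\theta^2\Lambda},\qquad
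\sup_{\rho\ge(1+\beta)\lambda}(1+\rho)^3|S(\rho)|\le e^{-c\Lambda}S(\lambda),
\end{equation}
where $C$ depends only on $\eta$, and $c=c(\eta,\theta,\beta)>0$.

To see this, put $x=\eta\lambda/m=(6+o(1))\theta$ and $x'=(1+\beta)x\le1$. The first bound follows from $\sinc x\ge e^{-x^2}$. For the second, three of the factors of $S$ absorb $(1+\rho)^3$ at the cost $C\Lambda^3$. Each remaining factor is at most $\sinc x'$ in modulus. Finally $\sinc x'\le e^{-(x'^2-x^2)/6}\sinc x$, because $(\log\sinc)'(s)\le-s/3$ on $(0,\pi)$.

\section{Volumes of domains of influence}\label{sec_vol}

Fix points $z_1,\dots,z_p\in O$ and radii $r_1,\dots,r_p>0$. Let $\eta>0$ be so small that each $B(z_i,\eta)$ is a geodesic ball compactly contained in $O$. Define
\[
U_j(r)=\bigcup_iB_j(z_i,r_i)\subset M_j,\qquad\Gamma=\bigcup_i(-r_i,r_i)\times B(z_i,\eta).
\]
A \emph{source} is a function $f\in L^2(\Gamma)$ that is even in $t$. We associate with it the states
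\[
W_jf=\int\cos(t\sqrt{L_j})f(t)\,dt,\qquad u_j^f=S(\sqrt{L_j})W_jf.
\]
Then $\|W_jf\|\le C\|f\|$. By finite speed of propagation, $u_j^f\in H^1_0(U_j(r+3\eta))$, where $3\eta$ is added to every radius.

\begin{proposition}\label{prop_states}
Let $K\Subset U_1(r)$ be open and let $0<\beta<1$. There are $C_0,\theta_0>0$ with the following property. For each $\theta\in(0,\theta_0)$ there is $c_1>0$ such that, for all large $\Lambda$ and $\lambda=\theta\Lambda$, there is a space $\mathcal F$ of sources with $\dim\mathcal F=N_K((1-\beta)\lambda)$ on which
\begin{align}
\|f\|&\le e^{C_0\sqrt\theta\Lambda}\,\|\Pi_\lambda u_1^f\|,\label{cost}\\
\|(1-\Pi_{(1+\beta)\lambda})u_1^f\|_{H^1}&\le e^{-c_1\Lambda}\,\|\Pi_\lambda u_1^f\|.\label{tail}
\end{align}
\end{proposition}

\begin{proof}
We work on $M_1$ and take $\mu=\sqrt\theta\Lambda$. The set $\overline K$ is a union of compact subsets of the balls $B_1(z_i,r_i)$. So Proposition~\ref{prop_uc} gives
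\[
\|a\|_{L^2(K)}\le C\big\|\big(e^{\kappa\mu}\cos(t\sqrt L)a|_\Gamma,\ q_\mu(\sqrt L)a\big)\big\|_{L^2(\Gamma)\oplus L^2(M_1)},\qquad a\in H^2.
\]
For $v\in L^2(K)$, the number $(a,v)$ is therefore a bounded linear functional of the pair on the right. The Riesz representation theorem gives $f$ and $h$, depending linearly on $v$, such that
\[
v=W_1f+q_\mu(\sqrt L)h,\qquad\|f\|\le Ce^{\kappa\mu}\|v\|,\qquad\|h\|\le C\|v\|.
\]
Replacing $f$ by its even part does not change $W_1f$, so we may assume that $f$ is a source.

Let $v$ range over a subspace of $H^1_0(K)$ of dimension $N_K((1-\beta)\lambda)$ on which $\|\nabla v\|\le(1-\beta)\lambda\|v\|$. Then $\|(1-\Pi_\lambda)v\|\le(1-\beta)\|v\|$, and hence $\|\Pi_\lambda v\|\ge\sqrt\beta\|v\|$. For large $\Lambda$ we also have $\|\Pi_\lambda q_\mu(\sqrt L)h\|\le C\sqrt\theta\|v\|$. If $\theta$ is small, this yields
\[
\|\Pi_\lambda u_1^f\|\ge S(\lambda)\|\Pi_\lambda W_1f\|\ge\tfrac12\sqrt\beta\,S(\lambda)\|v\|.
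\]
In particular $v\mapsto f$ is injective, and we let $\mathcal F$ be its range. The first part of \eqref{S2} now gives \eqref{cost}. Since $u_1^f=S(\sqrt L)(v-q_\mu(\sqrt L)h)$ and $q_\mu(\rho)\le2(1+\rho)^2$, the second part gives \eqref{tail}.
\end{proof}

\begin{lemma}\label{lem_count}
Suppose that for every $K$, $\beta$ and sufficiently small $\eta$, there are $\theta\in(0,\theta_0)$, a sequence $\Lambda\to\infty$, and subspaces $\mathcal F'\subset\mathcal F$ of codimension $o(\Lambda^n)$, such that
\begin{equation}\label{transfer}
u_2^f\ne0\quad\text{and}\quad\|\nabla u_2^f\|\le(1+2\beta)\lambda\|u_2^f\|\qquad\text{for all }f\in\mathcal F'\setminus\{0\}.
\end{equation}
Then $\vol U_1(r)\le\vol U_2(r)$.
\end{lemma}

\begin{proof}
By \eqref{transfer},
\[
N_K((1-\beta)\lambda)-o(\Lambda^n)\le N_{U_2(r+3\eta)}((1+2\beta)\lambda).
\]
Since $\theta$ is fixed, $o(\Lambda^n)=o(\lambda^n)$. Thus \eqref{weyl} gives $(1-\beta)^n\vol K\le(1+2\beta)^n\vol U_2(r+3\eta)$. Let $\beta,\eta\to0$ and let $K$ exhaust $U_1(r)$. The claim follows because distance spheres have measure zero.
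\end{proof}

These volumes determine the geometry.

\begin{lemma}\label{lem_geom}
Let $O'\subset O$ be open and nonempty, and let $R>0$. Suppose that $\vol U_1(r)=\vol U_2(r)$ for every finite set of centers $z_i\in O'$ and all radii $r_i\le R$. Let $X_j=\{x\in M_j:d_j(x,O')<R\}$. Then there is a diffeomorphism $\Phi:X_1\to X_2$ with $\Phi^*g_2=g_1$ and $\Phi|_{O'}=\mathrm{Id}$.
\end{lemma}

\begin{proof}
Put $\mathbf d_j(x,z)=\min\{d_j(x,z),R\}$. Given $z_1,\dots,z_p\in O'$, push the volume of $M_j$ forward to $[0,R]^p$ by the map $x\mapsto(\mathbf d_j(x,z_i))_i$. Then remove the mass at the corner $(R,\dots,R)$. The resulting measure gives the box $\prod_i[r_i,R]$ the mass $\vol U_j(R,\dots,R)-\vol U_j(r)$. So the two measures coincide. Away from the corner their supports are the images of the two maps, which therefore coincide there as well.

By the finite intersection property, for each $x\in X_1$ there is $\Phi(x)\in X_2$ with
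\begin{equation}\label{dist}
\mathbf d_2(\Phi(x),z)=\mathbf d_1(x,z),\qquad z\in O'.
\end{equation}
The same holds with the manifolds interchanged.

Cut loci are closed sets of measure zero. If $z\ne x$ lies outside the cut locus of $x$, then
\begin{equation}\label{exp}
x=\exp_z\big(-d_j(x,z)\nabla_zd_j(x,z)\big).
\end{equation}
Hence a point $x\in X_j$ is determined by $\mathbf d_j(x,\cdot)|_{O'}$. It follows that $\Phi$ is a bijection. It is continuous by compactness of $M_2$. Taking $z=x$ in \eqref{dist} shows that it fixes $O'$.

Given $x\in X_1$, choose $z\in O'$ with $0<d_1(x,z)<R$, outside the cut loci of $x$ and $\Phi(x)$. By \eqref{dist} and \eqref{exp}, near $x$ we have $\Phi=\exp_{2,z}\circ\exp_{1,z}^{-1}$, which is a local diffeomorphism. For $z'$ near $z$, the function $d_1(\cdot,z')=d_2(\Phi(\cdot),z')$ has a differential at $x$ of unit length for both $g_1$ and $\Phi^*g_2$. These differentials fill an open subset of the unit cosphere of $g_1$. So the two metrics agree at $x$.
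\end{proof}

\section{A quantitative gap theorem}\label{sec_gap}

For a finite complex measure $\nu$ on $\R$, let $\|\nu\|$ be its total variation and $\widehat\nu(t)=\int e^{it\rho}\,d\nu(\rho)$.

\begin{lemma}\label{lem_gap}
For each $\varepsilon\in(0,1]$ there is $c_0\in(0,1)$ with the following property. Given $T,\eta>0$, there is $c_2>0$ such that for all large $\Lambda$, if
\[
\widehat\nu=0\ \text{ on }(-T,T)\qquad\text{and}\qquad\nu=0\ \text{ on }[\Lambda,(1+\varepsilon)\Lambda],
\]
then
\[
\Big|\int e^{it\rho}\rho^{2l}S(\rho)^2\,d\nu(\rho)\Big|\le e^{-c_2\Lambda}\|\nu\|\qquad\text{for }l=0,1\text{ and }|t|+2\eta\le(1+c_0)T.
\]
\end{lemma}

\begin{proof}
Let $\|\nu\|=1$ and $G(k)=\int(\rho-k)^{-1}d\nu(\rho)$. For $\im k>0$ we have $G(k)=i\int_T^\infty e^{itk}\,\widehat\nu(-t)\,dt$, and there is a similar formula for $\im k<0$. Thus
\begin{equation}\label{G1}
|G(k)|\le\frac{e^{-T|\im k|}}{|\im k|}.
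\end{equation}

The function $G$ is holomorphic near the closed disc with center $k_0=(1+\varepsilon/2)\Lambda$ and radius $a=\varepsilon\Lambda/4$. On its boundary, \eqref{G1} gives
\[
\log|G(k_0+ae^{i\vartheta})|\le-Ta|\sin\vartheta|-\log|\sin\vartheta|,
\]
provided $a\ge1$. For points of the concentric disc of radius $a/2$, the Poisson kernel lies between $1/3$ and $3$. By subharmonicity, on this smaller disc and for large $\Lambda$,
\[
\log|G|\le-\frac{2Ta}{3\pi}+C\le-\frac{Ta}6.
\]

In the half plane $\im k\ge1$, the function $e^{-iT(k-i)}G(k)$ has modulus at most $1$. On the boundary segment $\{\im k=1,\ |\re k-k_0|\le a/4\}$ its modulus is at most $e^{-Ta/6}$. A point with $|k|\le\Lambda$ is within distance $3\Lambda$ of all points of this segment. The harmonic measure of the segment at that point is therefore at least $a(\im k-1)/(18\pi\Lambda^2)$. The lower half plane is treated in the same way. The two-constants theorem gives
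\begin{equation}\label{G2}
|G(k)|\le Ce^{-(1+2c_0)T|\im k|},\qquad|k|\le\Lambda,\quad|\im k|\ge1,
\end{equation}
where $2c_0=\varepsilon^2/(1728\pi)$.

Let $F(k)=e^{itk}k^{2l}S(k)^2$ and $b=\min\{\Lambda/2,m/T\}$. By Cauchy's formula and Fubini's theorem,
\[
\Big|\int F\,d\nu\Big|\le\int_{|\im k|=b}|F(k)G(k)|\,|dk|.
\]
Where $|\re k|\le\Lambda/2$ we use \eqref{S1} and \eqref{G2}. Elsewhere we use \eqref{S1} and \eqref{G1}. The integral is then at most
\[
C\Lambda^3\big(e^{-c_0Tb}+e^{c_0Tb}\,3^{-2m}\big).
\]
Since $Tb\le m$ and both $b$ and $m$ are comparable to $\Lambda$, this is exponentially small in $\Lambda$.
\end{proof}

\section{Gel'fand's problem with incomplete data}\label{sec_Gelfand}

In both proofs we let $\Lambda\to\infty$ along a sequence for which the hypothesis holds with $\delta\to0$. For each $\Lambda$ we complete the matched family to orthonormal eigenbases of $L^2(M_1)$ and $L^2(M_2)$. The added eigenfunctions are called \emph{unmatched}. There are $o(\Lambda^n)$ of them with frequency in the interval under consideration.

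\begin{proof}[Proof of Theorem~\ref{t2}]
We verify the hypothesis of Lemma~\ref{lem_count} for arbitrary centers and radii. Let $\mathcal F'$ consist of the $f\in\mathcal F$ such that, for $j=1,2$, the state $W_jf$ is orthogonal to all unmatched eigenfunctions of $M_j$ of frequency at most $\Lambda$. Its codimension is $o(\Lambda^n)$.

Sources are supported in $\R\times O$, so matched eigenfunctions satisfy
\[
(u_1^f,\phi_k^{(1)})=\overline{c_k}\,(u_2^f,\phi_k^{(2)}),\qquad|c_k|=e^{o(\Lambda)}.
\]
For $f\in\mathcal F'$, this and \eqref{tail} give
\begin{align*}
\|\Pi_\lambda u_2^f\|&\ge e^{-o(\Lambda)}\|\Pi_\lambda u_1^f\|,\\
\|(\Pi_\Lambda-\Pi_{(1+\beta)\lambda})u_2^f\|_{H^1}&\le e^{o(\Lambda)-c_1\Lambda}\|\Pi_\lambda u_1^f\|.
\end{align*}
Above the frequency $\Lambda$ we use \eqref{S1} and \eqref{cost}:
\[
\|(1-\Pi_\Lambda)u_2^f\|_{H^1}\le C\Lambda\,6^{-m}\|f\|\le C\Lambda\,6^{-m}e^{C_0\sqrt\theta\Lambda}\|\Pi_\lambda u_1^f\|.
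\]
Fix $\theta\in(0,\theta_0)$ with $C_0\sqrt\theta<\eta/6$. Then $u_2^f\ne0$ for $f\ne0$, and
\[
\|(1-\Pi_{(1+\beta)\lambda})u_2^f\|_{H^1}=o(1)\|u_2^f\|,
\]
uniformly on $\mathcal F'$. This implies \eqref{transfer}.

Hence $\vol U_1(r)\le\vol U_2(r)$, and equality holds by symmetry. Lemma~\ref{lem_geom}, with $O'=O$ and $R$ larger than both diameters, gives \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a nonempty open set $O'\Subset O$. For $R>0$ consider the statement
\begin{itemize}
\item[$({\bf G}_R)$] $(\cos(t\sqrt{L_1})v,v')=(\cos(t\sqrt{L_2})v,v')$ for all $v,v'\in L^2(O')$ and $|t|<2R$.
\end{itemize}
It holds for small $R$, by finite speed of propagation and $g_1|_O=g_2|_O$. Assume $({\bf G}_R)$ and put $R'=(1+c_0/2)R$, with $c_0$ from Lemma~\ref{lem_gap}.

\smallskip
\noindent{\bf Step I.} We show that $\vol U_1(r)=\vol U_2(r)$ for centers $z_i\in O'$ and radii $r_i\le R'$. Take $\eta$ so small that $B(z_i,\eta)\Subset O'$ and
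\begin{equation}\label{eta}
2R'+4\eta\le(1+c_0)(2R-\eta).
\end{equation}
Cover $(-R',R')$ by finitely many disjoint intervals of length $\eta$, with midpoints $t_a$ satisfying $|t_a|\le R'+\eta$. For a source $f$ and an eigenfunction $\phi$, set
\[
f_{a,\phi}(\rho)=\int_{-\eta/2}^{\eta/2}e^{i\rho s}\,(f(t_a+s),\phi)\,ds.
\]
Summing over the eigenbasis of $M_j$, and writing $\lambda_\phi$ for the frequency of $\phi$, define the measures
\[
\nu^{(j)}_{ab}=\frac12\sum_\phi\sum_\pm f_{a,\phi}(\pm\lambda_\phi)\,\overline{f_{b,\phi}(\pm\lambda_\phi)}\ \delta_{\pm\lambda_\phi}.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, $\|\nu^{(j)}_{ab}\|\le C\|f\|^2$. Since $f$ is even in $t$, we have $(W_jf,\phi)=\sum_ae^{\pm it_a\lambda_\phi}f_{a,\phi}(\pm\lambda_\phi)$ for either sign. Consequently
\begin{equation}\label{gram}
\|L_j^{l/2}u_j^f\|^2=\sum_{a,b}\int e^{i(t_a-t_b)\rho}\rho^{2l}S(\rho)^2\,d\nu_{ab}^{(j)}(\rho),\qquad l=0,1.
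\end{equation}

Let $\nu_{ab}=\nu^{(1)}_{ab}-\nu_{ab}^{(2)}$. We have
\[
\widehat{\nu^{(j)}_{ab}}(t)=\iint_{|s|,|s'|\le\eta/2}\Big(\cos\big((t+s-s')\sqrt{L_j}\big)f(t_a+s),\,f(t_b+s')\Big)\,ds\,ds'.
\]
So $({\bf G}_R)$ shows that $\widehat{\nu_{ab}}$ vanishes on $(-T,T)$, with $T=2R-\eta$.

Let $\mathcal F'$ consist of the $f\in\mathcal F$ such that $f_{a,\phi}(\lambda_\phi)=0$ for every $a$ and every unmatched eigenfunction $\phi$, of either manifold, with $\lambda_\phi\in[\Lambda,(1+\varepsilon)\Lambda]$. The number of intervals is independent of $\Lambda$, so the codimension is $o(\Lambda^n)$. Matched eigenfunctions contribute equally to $\nu^{(1)}_{ab}$ and $\nu^{(2)}_{ab}$, because $|c_k|=1$. Hence $\nu_{ab}=0$ on the window whenever $f\in\mathcal F'$.

By \eqref{eta}, Lemma~\ref{lem_gap} applies with $t=t_a-t_b$. Together with \eqref{gram} and \eqref{cost}, it gives
\[
\Big|\,\|L_1^{l/2}u_1^f\|^2-\|L_2^{l/2}u_2^f\|^2\Big|\le Ce^{-c_2\Lambda}\|f\|^2\le Ce^{(2C_0\sqrt\theta-c_2)\Lambda}\|u_1^f\|^2,\qquad l=0,1.
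\]
Neither $c_2$ nor $C_0$ depends on $\theta$. Fix $\theta\in(0,\theta_0)$ with $2C_0\sqrt\theta<c_2$. By \eqref{tail}, $\|\nabla u_1^f\|\le((1+\beta)\lambda+o(1))\|u_1^f\|$. So \eqref{transfer} holds for large $\Lambda$. Lemma~\ref{lem_count} and symmetry give the equality of the volumes.

\smallskip
\noindent{\bf Step II.} By Lemma~\ref{lem_geom}, there is an isometry $\Phi$ between the $R'$-neighborhoods of $O'$ in $M_1$ and $M_2$ that fixes $O'$. For $v\in L^2(O')$ and $|t|<R'$, the waves $\cos(t\sqrt{L_j})v$ are compactly supported in these neighborhoods. They therefore correspond under $\Phi$. Since
\[
(\cos(2t\sqrt{L_j})v,v')=2\big(\cos(t\sqrt{L_j})v,\cos(t\sqrt{L_j})v'\big)-(v,v'),
\]
the statement $({\bf G}_{R'})$ follows.

\smallskip
The constant $c_0$ depends only on $\varepsilon$. After finitely many repetitions $R'$ exceeds both diameters, and $\Phi$ is an isometry $M_1\to M_2$ fixing $O'$. Two isometries of connected manifolds that agree on an open set coincide. Letting $O'$ exhaust $O$, we obtain \eqref{concl}.
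\end{proof}

\section{Proofs of Theorem~\ref{t3} and the corollaries}\label{sec_proofs}

For each frequency $\lambda$, consider the eigenfunctions $\phi$ of $L_1$ that agree on $O$ with an eigenfunction $\phi'$ of $L_2$ of the same frequency, and set $J\phi=\phi'$. By unique continuation, $J$ is a well defined injective linear map on a subspace of each eigenspace. We extend it linearly to finite sums. The singular value decomposition in each eigenspace gives orthonormal bases of the domain and range of $J$ with
\begin{equation}\label{svd}
J\phi^{(1)}_k=c_k\phi_k^{(2)},\qquad c_k>0.
\end{equation}
Every finite subfamily of \eqref{svd} is a matched family.

The next lemma is the heat comparison principle of \cite{FKU2}, based on the moment argument of \cite{FGKU}. We include its short proof.

\begin{lemma}\label{lem_pair}
Let $u_j\in C^\infty(M_j)$ satisfy one of the conditions (i)--(iii) of Corollary~\ref{cor2}. Then $\pi_\lambda u_1=\pi_\lambda u_2$ on $O$ for every $\lambda$.
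\end{lemma}

\begin{proof}
Let $h(t)=e^{-tL_1}u_1-e^{-tL_2}u_2$ on $O$. It suffices to show that $h(t)=0$ for all $t>0$. Indeed, the terms of this Dirichlet series can then be identified one by one, by letting $t\to\infty$. In case (ii), $h=0$ by analyticity in $t$. In case (iii), it follows from
\begin{equation}\label{kannai}
e^{-tL}=(4\pi t)^{-1/2}\int_\R e^{-s^2/4t}\cos(s\sqrt L)\,ds.
\end{equation}

Assume (i). Then the pair $L_1^lu_1,L_2^lu_2$ also satisfies (i), for every $l\ge0$. The corresponding waves agree on any compact subset of $O$ for a short time. So at each point of $O$, \eqref{kannai} shows that every $\p_t^lh$ is bounded and is $O(e^{-c/t})$ as $t\to0$. The formula $L^\alpha=\Gamma(-\alpha)^{-1}\int_0^\infty(e^{-tL}-1)t^{-1-\alpha}dt$ gives $\int_0^\infty\p_t^lh(t)\,t^{-1-\alpha}dt=0$. Integrating by parts and substituting $s=1/t$, we get
\[
\int_0^\infty h(1/s)\,s^{\alpha-1}s^l\,ds=0,\qquad l=0,1,\dots.
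\]
The function $h(1/s)s^{\alpha-1}$ is integrable and decays exponentially. Its Fourier transform is thus analytic and vanishes to infinite order at $0$. Hence $h=0$.
\end{proof}

Taking $M_1=M_2$ and $u_2=0$ recovers the fractional unique continuation principle \cite[Theorem 1.8]{FKU1}: if $u$ and $L^\alpha u$ both vanish on a nonempty open set, then $u=0$.

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\Lambda\to\infty$ along a sequence for which there are matched eigenfunctions $\psi_k^{(1)}=b_k\psi_k^{(2)}$ on $O$ of $H_1,H_2$, with defect $o(\Lambda^n)$ and $|b_k|=e^{o(\Lambda)}$. Since $V_1=V_2$ on $O$ and the eigenvalues agree, each pair
\[
u_1=\sum a_k\psi^{(1)}_k,\qquad u_2=\sum a_kb_k\psi_k^{(2)}
\]
satisfies condition (i). By Lemma~\ref{lem_pair}, $J\Pi_\Lambda u_1=\Pi_\Lambda u_2$, where $\Pi_\Lambda$ still refers to the Laplacians.

Fix $\delta\in(0,1)$ and restrict the sums to frequencies at most $(1-\delta)\Lambda$. By the min-max principle, $H_j$ and $L_j^\alpha$ have the same Weyl asymptotics. So the number of remaining terms is at least
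\[
p=\max_jN_j([0,\Lambda])-C\delta\Lambda^n
\]
for large $\Lambda$, with $C$ independent of $\delta$. We have
\[
(L_1^\alpha u_1,u_1)\le\big((1-\delta)^{2\alpha}\Lambda^{2\alpha}+\|V_1\|_{L^\infty}\big)\|u_1\|^2.
\]
Hence $\|\Pi_\Lambda u_1\|\ge c_\delta\|u_1\|$ for large $\Lambda$, with $c_\delta>0$. It follows that $\|Jv\|\le e^{\delta\Lambda}\|v\|$ on a subspace of the range of $\Pi_\Lambda$ of dimension at least $p$.

By the min-max principle again, at least $p$ of the pairs \eqref{svd} with frequency at most $\Lambda$ have $c_k\le e^{\delta\Lambda}$. By symmetry, at least $p$ of them have $c_k\ge e^{-\delta\Lambda}$. There are at most $\max_jN_j([0,\Lambda])$ pairs in all. So those satisfying both bounds form a matched family for the Laplacians with distortion at most $\delta\Lambda$ and defect at most $2C\delta\Lambda^n$. Theorem~\ref{t2} gives \eqref{concl}.

Identify the manifolds by $\Phi$ and take one matched pair. Fractional unique continuation gives $\psi_k^{(1)}=b_k\psi_k^{(2)}$ everywhere, so $(V_1-V_2)\psi_k^{(1)}=0$. If $\psi_k^{(1)}$ vanished on a nonempty open set, then so would $L_1^\alpha\psi_k^{(1)}$, which is impossible. Hence $V_1=V_2$.
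\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Fix $\delta>0$. Let $A_j$ be the set of frequencies $\lambda\le\Lambda$ with $\|\pi_\lambda u_j\|\ge e^{-\delta\Lambda}$. By Lemma~\ref{lem_pair} and unique continuation, each element of $A_1\cup A_2$ is a frequency of both manifolds. Thus
\[
|A_1\cup A_2|\le\min_jN_j([0,\Lambda]),\qquad|A_j|=(1-o(1))N_j([0,\Lambda]).
\]
It follows that $|A_1\cap A_2|=(1-o(1))\max_jN_j([0,\Lambda])$. For $\lambda\in A_1\cap A_2$, the functions $\pi_\lambda u_j/\|\pi_\lambda u_j\|$ form a matched family with distortion at most $\delta\Lambda+C$. Theorem~\ref{t2} gives \eqref{concl}.

By Lemma~\ref{lem_pair} and unique continuation, $\pi_\lambda u_1=(\pi_\lambda u_2)\circ\Phi$ for all $\lambda$. So $u_1=u_2\circ\Phi$. The potentials are compared as at the end of the previous proof.
\end{proof}

For Corollary~\ref{cor1} and the appendix we need a standard consequence of Egorov's theorem.

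\begin{lemma}\label{lem_trap}
Let $\tau$ be the normalized Liouville measure of the set of geodesics of $M$ that never meet $O$. For each $\delta>0$ there is $c>0$ such that every orthonormal eigenbasis satisfies
\[
\#\{k:\lambda_k\le\Lambda,\ \|\phi_k\|_{L^2(O)}<c\}\le(\tau+\delta)N([0,\Lambda])\qquad\text{for large }\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\delta'>0$ be small. Choose $a\in C_0^\infty(O;[0,1])$ and $T>0$ such that the average $\bar a$ of $a^2$ along the geodesic flow over $[-T,T]$ vanishes on a subset of $S^*M$ of measure less than $\tau+\delta'$. Choose a smooth function $b\ge0$ on $S^*M$, equal to $1$ near $\{\bar a=0\}$, with $\int b<\tau+2\delta'$. Then $b+C\bar a\ge1$ for some $C$.

Let $B\ge0$ be a pseudodifferential operator of order zero with principal symbol $b$. Egorov's theorem and G\aa rding's inequality give
\[
1\le(B\phi_k,\phi_k)+C\|\phi_k\|_{L^2(O)}^2+o(1),\qquad k\to\infty.
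\]
The local Weyl law gives $\sum_{\lambda_k\le\Lambda}(B\phi_k,\phi_k)\sim N([0,\Lambda])\int b$. See \cite{Zw} for these facts. So the proportion of $k$ with $C\|\phi_k\|_{L^2(O)}^2<\delta'$ is at most $(\tau+2\delta')/(1-\delta')+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Here the families \eqref{svd} are bases of $L^2(M_1)$ and $L^2(M_2)$, and $c_k=\|\phi_k^{(1)}\|_{L^2(O)}/\|\phi_k^{(2)}\|_{L^2(O)}$. Apply Lemma~\ref{lem_trap} with $\tau=0$ to both manifolds. For each $\delta>0$, the numbers $|\log c_k|$ are bounded outside a set of indices of upper density at most $2\delta$. So Theorem~\ref{t2} applies.
\end{proof}

\appendix

\section{Obstructions to uniqueness}\label{app}

\noindent{\bf Half of the normalized eigenfunctions.} Consider the lattices $\{k\in\Z^n:k_1\text{ even}\}$ and $\{k\in\Z^n:k_1+k_2\text{ even}\}$. They contain different numbers of unit vectors, so the corresponding flat tori are not isometric. Both are double covers of $\R^n/\Z^n$. Let $O$ be a small ball around the origin. Lift an orthonormal eigenbasis of $\R^n/\Z^n$ to both tori and divide by $\sqrt2$. This gives a matched family with distortion zero, containing asymptotically half of the eigenfunctions in every window $[\Lambda,(1+\varepsilon)\Lambda]$.

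\smallskip
\noindent{\bf Optimality of Theorem~\ref{t2}.} Let $\eta>0$ be small. Choose a smooth function $f$ on $[0,\pi]$ with $f(r)=\sin r$ for $|r-\pi/2|\ge\eta$, with $\cos\eta\le f\le2$ for $|r-\pi/2|\le\eta$, and with $f(r)\not\equiv f(\pi-r)$. In polar coordinates on $S^n$, let
\[
g_1=dr^2+f(r)^2g_{S^{n-1}},\qquad g_2=dr^2+f(\pi-r)^2g_{S^{n-1}},\qquad O=\{r<\pi/2-\eta\}.
\]
The two metrics are exchanged by a reflection, but no isometry between them fixes $O$. Such an isometry would commute with the exponential maps at the pole, and this would force $f(r)\equiv f(\pi-r)$.

Separation of variables gives an orthonormal eigenbasis $R(r)Y(\omega)$ for $g_1$, and the functions $R(\pi-r)Y(\omega)$ form one for $g_2$. On $O$, both radial factors are regular solutions of the same ordinary differential equation, so they are proportional. The two bases therefore form a matched family with defect zero. Its distortion in $[0,\Lambda]$ is $O(\Lambda)$, by the lower bound $\|\phi\|_{L^2(O)}\ge e^{-C(1+\lambda)}\|\phi\|$ of \cite{DF}.

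By Clairaut's relation, every geodesic through a point with $|r-\pi/2|>\eta$ meets $O$. So $\tau=O(\eta)$ for both metrics. By Lemma~\ref{lem_trap}, discarding $O(\eta)\Lambda^n$ pairs leaves a matched family with bounded distortion. Since $\eta$ is arbitrary, neither bound in Theorem~\ref{t2} can be relaxed.

\begin{thebibliography}{FGKU}

\bibitem[Be]{Be} M.~I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987).

\bibitem[BK]{BK} M.~I. Belishev, Y. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992).

\bibitem[DF]{DF} H. Donnelly, C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).

\bibitem[FGKU]{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.

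\bibitem[FK]{FK} A. Feizmohammadi, K. Krupchyk, \emph{Inverse spectral problems with sparse data and applications to passive imaging on manifolds}, preprint (2025).

\bibitem[FKU1]{FKU1} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, preprint (2024).

\bibitem[FKU2]{FKU2} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.

\bibitem[GS]{GS} F. Gesztesy, B. Simon, \emph{Inverse spectral analysis with partial information on the potential, II}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[HLOS]{HLOS} T. Helin, M. Lassas, L. Oksanen, T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018).

\bibitem[HLYZ]{HLYZ} T. Helin, M. Lassas, L. Ylinen, Z. Zhang, \emph{Inverse problems for heat equation and space-time fractional diffusion equation with one measurement}, J. Differential Equations 269 (2020).

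\bibitem[Is]{Is} H. Isozaki, \emph{Some remarks on the multi-dimensional Borg--Levinson theorem}, J. Math. Kyoto Univ. 31 (1991).

\bibitem[KK]{KK} A. Katchalov, Y. Kurylev, \emph{Multidimensional inverse problem with incomplete boundary spectral data}, Comm. Partial Differential Equations 23 (1998).

\bibitem[Ko]{Ko} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem[KKL]{KKL} K. Krupchyk, Y. Kurylev, M. Lassas, \emph{Inverse spectral problems on a closed manifold}, J. Math. Pures Appl. 90 (2008).

\bibitem[La]{La} H.~J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967).

\bibitem[LO]{LO} M. Lassas, L. Oksanen, \emph{Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets}, Duke Math. J. 163 (2014).

\bibitem[LL]{LL} C. Laurent, M. L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019); arXiv:1506.04254.

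\bibitem[Ok]{Ok} L. Oksanen, \emph{Solving an inverse problem for the wave equation by using a minimization algorithm and time-reversed measurements}, Inverse Probl. Imaging 5 (2011).

\bibitem[Ta]{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995).

\bibitem[Uh]{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976).

\bibitem[Yl]{Yl} L. Ylinen, \emph{Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold}, arXiv:2610.00871.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
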